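\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate,thmtools,thm-restate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\nwd}{\operatorname{nwd}}

\title{A ccc space without remote points via weighted triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in ZFC a non-pseudocompact ccc space with no remote points, answering a question of Dow. The example has the form $\N\times K$, where $K$ is a zero-dimensional openly generated compact space. More generally, every ccc Tychonoff space is an open perfect image of a ccc space with no remote points. Under GCH, the least $\pi$-weight of a non-pseudocompact ccc space with no remote points is exactly $\aleph_3$. In the opposite direction, we answer another question of Dow by proving in ZFC that every Tychonoff space $X$ admits a discrete space $D$ such that $D\times X$ has a remote point.
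\end{abstract}

\maketitle

\section{Introduction and main results}

All spaces below are nonempty and Tychonoff. The set $\N=\{1,2,\ldots\}$ and all cardinals carry the discrete topology. We write $w(X)$, $\pi w(X)$ and $\beta X$ for the weight, the $\pi$-weight and the Stone--\v{C}ech compactification of $X$. A space is \emph{ccc} if every disjoint family of its open subsets is countable.

A point $p\in\beta X\setminus X$ is a \emph{remote point of $X$} if $p\notin\cl_{\beta X}(N)$ for every nowhere dense set $N\subseteq X$. Fine and Gillman~\cite{FG} found such points for the real line under CH, and van Douwen~\cite{vD} used them to explain why many remainders are not homogeneous. See~\cite{BS} for recent characterizations. Pseudocompact spaces have no remote points~\cite{D89}. The basic existence theorem is due to van Douwen~\cite{vD} and to Chae and Smith~\cite{CS} for countable $\pi$-weight, and to Dow~\cite{D84} in general.

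\begin{theorem}[van Douwen, Chae--Smith, Dow]\label{classical}
Every non-pseudocompact ccc space of $\pi$-weight at most $\aleph_1$ has a remote point.
\end{theorem}

Remote points also exist in all non-pseudocompact products of spaces of countable $\pi$-weight, for example in $\N\times 2^\kappa$ for every $\kappa$~\cite{D83}. Van Douwen and van Mill~\cite{vDvM} constructed non-pseudocompact spaces without remote points, but their spaces are not ccc. Dow~\cite{D89} obtained a separable example in the side-by-side Sacks model. No separable example can be built in ZFC, since under CH Theorem~\ref{classical} applies to every separable non-pseudocompact space. This left the following question, which opens the collection \emph{Open Problems in Topology}~\cite[Question~1]{D90}.

\begin{question}[Dow]\label{Q1}
Is there, in ZFC, a non-pseudocompact ccc space with no remote points?
\end{question}

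Dow expected that under CH there is no such space of weight less than $\aleph_\omega$. To our knowledge the question has remained open. We answer it affirmatively, by an example which has weight $\aleph_3$ under GCH.

Our results are related to Bardyla's work~\cite{B} on Hindman's theorem in topological groups, where the following notion plays a central role.

\begin{definition}[\cite{B}]
Let $J$ be an ideal of subsets of a space $X$. Then $X$ is \emph{$J$-compact} if, whenever an open set $O_A\supseteq A$ is chosen for each $A\in J$, finitely many of the sets $O_A$ cover $X$.
\end{definition}

By \cite[Lemma~2.2]{B}, $J$-compactness is exactly the obstruction to the existence of an ultrafilter that is remote from all members of $J$. The neighborhoods of members of $J$ are coded in~\cite{B} by functions, and the key point is that small families of codes have a common bound \cite[Propositions~2.6 and~2.8]{B}. There, common bounds make the remote ultrafilters a left ideal of a semigroup. Codes and common bounds also appear below, for the ideal $\nwd(X)$ of nowhere dense sets. In our spaces, however the codes are chosen, some three of them have a common bound that is built into the topology, and the three corresponding neighborhoods cover the space.

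\begin{definition}
Let $C^+(Y)$ be the set of continuous functions $Y\to(0,1]$. For $f,g\in C^+(Y)$ we write $g<f$ if $g(y)<f(y)$ for all $y\in Y$. A set $F\subseteq C^+(Y)$ is \emph{coinitial} if for each $f\in C^+(Y)$ there is $g\in F$ with $g<f$. The least size of a coinitial set is denoted by $\delta(Y)$.
\end{definition}

The cardinal $\delta(Y)$ is infinite, and $\delta(\N)$ is the dominating number $\mathfrak d$. A cardinal $\lambda$ is a \emph{caliber} of $X$ if for any nonempty open sets $O_i\subseteq X$, $i<\lambda$, some point lies in $O_i$ for $\lambda$ many $i$. A space with caliber $\aleph_1$ is ccc. Here is our general result.

\begin{restatable}{theorem}{thmmain}\label{main}
For every space $Y$ there are a space $X$ and an open perfect surjection $\pi:X\to Y$ with connected fibers such that:
\begin{enumerate}[\rm(i)]
\item $X$ has no remote points;
\item if $Y$ is ccc, then so is $X$;
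\item every regular uncountable caliber of $Y$ is a caliber of $X$;
\item $w(X)\leq w(Y)+2^{2^{\delta(Y)}}$.
\end{enumerate}
Moreover,
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{4}
\item if $Y$ is paracompact, then $X$ is $\nwd(X)$-compact, and three sets always suffice for the finite cover.
\end{enumerate}
\end{restatable}

If $Y$ is not pseudocompact, then neither is $X$. So Theorem~\ref{main} answers Question~\ref{Q1}. Taking $Y=\mathbb R$ and $Y=\mathbb Q$, we obtain examples of two further kinds.

\begin{corollary}
There is a connected locally compact $\sigma$-compact non-compact ccc space with no remote points. There is also a nowhere locally compact $\sigma$-compact ccc space with no remote points.
\end{corollary}

For $Y=\N$ the example can be made to resemble $\N\times 2^\kappa$ closely. The class of \emph{openly generated} compact spaces, recalled in Section~\ref{3}, contains all Cantor cubes.

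\begin{restatable}{theorem}{thmcompact}\label{compact}
There is a zero-dimensional openly generated compact space $K$ such that:
\begin{enumerate}[\rm(i)]
\item $\N\times K$ has no remote points;
\item every regular uncountable cardinal is a caliber of $\N\times K$;
\item $w(K)\leq 2^{2^{\mathfrak d}}$.
\end{enumerate}
\end{restatable}

The next result shows that the bound on the weight cannot be lowered in ZFC to $2^{\mathfrak d}$. It is the first case of Dow's expectation and may be known to specialists, so we claim no priority for it.

\begin{restatable}{theorem}{thmCH}\label{CH}
Assume CH. Then every non-pseudocompact ccc space of $\pi$-weight at most $\aleph_2$ has a remote point.
\end{restatable}

Under GCH we have $2^{2^{\mathfrak d}}=\aleph_3$. Hence Theorems~\ref{compact} and~\ref{CH} give the exact threshold.

\begin{corollary}
Assume GCH. The least $\pi$-weight of a non-pseudocompact ccc space with no remote points is $\aleph_3$.
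\end{corollary}

In the same list~\cite{D90}, Dow asked whether for every compact space $X$ there is a cardinal $\kappa$ such that $\kappa\times X$ has a remote point. Dow and Peters~\cite{DP} proved this assuming that $2^\kappa=\kappa^+$ for arbitrarily large $\kappa$. We remove this assumption.

\begin{restatable}{theorem}{thmlarge}\label{large}
Let $X$ be a space, and let $\mu\geq\pi w(X)$ and $\kappa$ be infinite cardinals with $\kappa^\mu=\kappa$. Then $\kappa\times X$ has a remote point. In particular, $\kappa=2^\mu$ is such a cardinal.
\end{restatable}

Section~\ref{2} contains the main construction and the proof of Theorem~\ref{main}. Its zero-dimensional version, Theorem~\ref{compact}, is treated in Section~\ref{3}. The two existence results, Theorems~\ref{CH} and~\ref{large}, are proved in Sections~\ref{4} and~\ref{5}.

\section{Weighted triangles and the proof of Theorem~\ref{main}}\label{2}

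Our nowhere dense sets will be indexed by the edges of a graph, and the only relations between them will come from triangles. The use of triangles is borrowed from Erd\H{o}s, Hajnal and Rothschild~\cite{EHR}. They observed that the triangles of a large complete graph form a triple system of large chromatic number, although any two triples share at most one element.

Fix a space $Y$ and a coinitial set $F\subseteq C^+(Y)$ of size $\delta(Y)$. Put
$$P_0=F,\qquad P_1=F^{P_0},\qquad P_2=F^{P_0\times P_1},$$
and let $P$ be the disjoint union of these three sets. An \emph{edge} is a two-element subset of $P$ whose elements lie in different parts. A \emph{triangle} is a set $t=\{a,b,c\}$ with $a\in P_0$, $b\in P_1$ and $c\in P_2$. Its \emph{weight} is the function
$$w_t=\min\{a,\ b(a),\ c(a,b)\}\in C^+(Y).$$
For $S\subseteq P$ let $E(S)$ be the set of edges contained in $S$, and put $E=E(P)$. Note that $|E|=2^{2^{\delta(Y)}}$.

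\begin{lemma}\label{triangle}
For every family $\{f_e:e\in E\}\subseteq C^+(Y)$ there is a triangle $t$ such that $w_t<f_e$ for all three edges $e\in E(t)$.
\end{lemma}

\begin{proof}
For each $e\in E$ choose $g_e\in F$ with $g_e<f_e$. First define $c\in P_2$ by $c(a',b')=g_{\{a',b'\}}$. Then define $b\in P_1$ by $b(a')=g_{\{a',c\}}$. Finally, put $a=g_{\{b,c\}}\in P_0$. The weight of $t=\{a,b,c\}$ equals $\min\{g_{\{b,c\}},g_{\{a,c\}},g_{\{a,b\}}\}$.
\end{proof}

We also fix a compact set $I\subseteq[0,1]$. Throughout this section we assume that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $I=[0,1]$;
\item $Y$ is discrete and $I=\{0\}\cup\{1/n:n\in\N\}$.
\end{enumerate}
Case (a) will give Theorem~\ref{main}, and case (b) will give Theorem~\ref{compact}.

\begin{definition}\label{space}
Let $y\in Y$ and $S\subseteq P$. A function $\sigma:E(S)\to I$ is \emph{$y$-admissible} if
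$$\min\{\sigma(e):e\in E(t)\}\leq w_t(y)\quad\text{for every triangle }t\subseteq S.$$
Put
$$X=\{(y,x)\in Y\times I^E: x\text{ is $y$-admissible}\}.$$
Let $\pi:X\to Y$ be the projection, and for $e\in E$ let $N_e=\{(y,x)\in X:x(e)=0\}$.
\end{definition}

Since the weights are continuous, $X$ is closed in $Y\times I^E$. The zero function is $y$-admissible for every $y$. Thus $\pi$ is a perfect surjection.

Sets $S_i$ form a \emph{$\Delta$-system with root $R$} if they all contain $R$ and the sets $S_i\setminus R$ are pairwise disjoint.

\begin{lemma}\label{amalgam}
Let $y\in Y$, and let $\{S_i:i\in L\}$ be a nonempty $\Delta$-system of subsets of $P$ with root $R$. Suppose that the functions $\sigma_i:E(S_i)\to I$ are $y$-admissible and agree on $E(R)$. Let $x\in I^E$ extend all $\sigma_i$ and vanish on the remaining edges. Then $(y,x)\in X$.
\end{lemma}

\begin{proof}
The function $x$ is well defined, as $E(S_i)\cap E(S_j)=E(R)$ for $i\neq j$. Let $t$ be a triangle. If some edge of $t$ lies outside $\bigcup_iE(S_i)$, then $x$ vanishes on it, and the required inequality holds.

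Otherwise it suffices to show that $t\subseteq S_i$ for some $i$. This is clear if $t\subseteq R$. If $v\in t\setminus R$, then $v$ belongs to exactly one set $S_i$. Both edges of $t$ which contain $v$ must then belong to $E(S_i)$, whence $t\subseteq S_i$.
\end{proof}

In particular, every $y$-admissible function stays $y$-admissible when it is extended by zeros.

\begin{lemma}\label{approx}
Let $O$ be open in $X$, let $(y,x)\in O$, and let $S_0\subseteq P$ be finite. Then there are a finite set $S$ with $S_0\subseteq S\subseteq P$, a function $\sigma:E(S)\to I$ with positive rational values, and an open neighborhood $U$ of $y$ such that for each $z\in U$:
\begin{enumerate}[\rm(i)]
\item $\sigma$ is $z$-admissible;
\item if $(z,x')\in X$ and $x'$ extends $\sigma$, then $(z,x')\in O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an open set $U_0\ni y$, a finite set $S\supseteq S_0$ and $\varepsilon>0$ such that $O$ contains every $(z,x')\in X$ with $z\in U_0$ and $|x'(e)-x(e)|<\varepsilon$ for all $e\in E(S)$. Decreasing $\varepsilon$, we may assume that $\varepsilon<w_t(y)$ for each of the finitely many triangles $t\subseteq S$.

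Let $e\in E(S)$. If $x(e)=0$, take a rational $\sigma(e)\in I\cap(0,\varepsilon)$. If $x(e)>0$, then in case (a) take a positive rational $\sigma(e)\in(x(e)-\varepsilon,x(e))$, and in case (b) put $\sigma(e)=x(e)$. Condition (ii) now holds for all $z\in U_0$.

Each triangle $t\subseteq S$ has an edge $e$ with $x(e)\leq w_t(y)$. For this edge $\sigma(e)\leq w_t(y)$, and in case (a) the inequality is strict. So in case (a) these finitely many inequalities persist on an open neighborhood $U\subseteq U_0$ of $y$. In case (b) take $U=\{y\}$.
\end{proof}

\begin{corollary}\label{open}
The map $\pi$ is open, and each $N_e$ is a nowhere dense zero set of $X$.
\end{corollary}

\begin{proof}
Let $O$ be open, $(y,x)\in O$ and $e\in E$. Apply Lemma~\ref{approx} with $S_0=e$, and let $x'$ be the extension of $\sigma$ by zeros. Then $(z,x')\in O$ for all $z\in U$, so $y\in U\subseteq\pi(O)$. Since $x'(e)>0$, the set $O$ is not contained in $N_e$. Finally, $N_e$ is a zero set by its definition.
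\end{proof}

\begin{proposition}\label{chain}
If $Y$ is ccc, then $X$ is ccc. Every regular uncountable caliber of $Y$ is a caliber of $X$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a regular uncountable cardinal and let $O_i$, $i<\lambda$, be nonempty open subsets of $X$. Applying Lemma~\ref{approx} to a point of $O_i$, we get $S_i$, $\sigma_i$ and $U_i$. By the $\Delta$-system lemma, there is a set $L\subseteq\lambda$ of size $\lambda$ such that $\{S_i:i\in L\}$ is a $\Delta$-system with some root $R$. There are only countably many rational-valued functions on $E(R)$. So we may also assume that the functions $\sigma_i$, $i\in L$, agree on $E(R)$.

Suppose that $\emptyset\neq L'\subseteq L$ and $z\in\bigcap_{i\in L'}U_i$. All $\sigma_i$ with $i\in L'$ are $z$-admissible. By Lemma~\ref{amalgam} they have a common extension $x$ with $(z,x)\in X$, and by Lemma~\ref{approx}(ii) we have $(z,x)\in\bigcap_{i\in L'}O_i$.

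If $Y$ is ccc and $\lambda=\aleph_1$, then such a pair $L',z$ exists with $|L'|=2$. If $\lambda$ is a caliber of $Y$, then it exists with $|L'|=\lambda$. Both assertions follow.
\end{proof}

In the next proof we code a neighborhood of $N_e$ by a single function on $Y$.

\begin{proposition}\label{three}
For each $e\in E$ let $\varphi_e:X\to[0,1]$ be a continuous function vanishing on $N_e$. Then there is a triangle $t$ such that $\bigcap_{e\in E(t)}\varphi_e^{-1}(1)=\emptyset$.
\end{proposition}

\begin{proof}
Put $h_e(y,x)=x(e)+1-\varphi_e(y,x)$. This continuous function equals $1$ on $N_e$ and is at least $x(e)$ everywhere, so it is strictly positive. Every fiber of $\pi$ is compact and meets $N_e$. Hence the formula
$$f_e(y)=\min\{h_e(y,x):(y,x)\in X\}$$
defines a function $f_e:Y\to(0,1]$. For every real $r$ we have
$$\{f_e<r\}=\pi(\{h_e<r\})\quad\text{and}\quad\{f_e\leq r\}=\pi(\{h_e\leq r\}).$$
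As $\pi$ is open and closed, the first set is open and the second is closed. Therefore $f_e\in C^+(Y)$.

By Lemma~\ref{triangle}, there is a triangle $t$ with $w_t<f_e$ for all $e\in E(t)$. Suppose that $(y,x)\in X$ and $\varphi_e(y,x)=1$ for all $e\in E(t)$. Then
$$x(e)=h_e(y,x)\geq f_e(y)>w_t(y)\quad\text{for all }e\in E(t).$$
This contradicts the $y$-admissibility of $x$.
\end{proof}

\begin{corollary}\label{noremote}
We have $\beta X=\bigcup_{e\in E}\cl_{\beta X}(N_e)$. In particular, $X$ has no remote points.
\end{corollary}

\begin{proof}
Suppose that $p\in\beta X$ lies outside this union. For each $e\in E$ choose a continuous function $\beta X\to[0,1]$ which vanishes on $N_e$ and equals $1$ on a neighborhood of $p$. Since $X$ is dense in $\beta X$, any three of these functions take the value $1$ at a common point of $X$. This contradicts Proposition~\ref{three}. The second assertion follows from Corollary~\ref{open}.
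\end{proof}

It remains to collect these facts.

\thmmain*

\begin{proof}
Let $X$ and $\pi$ be as in Definition~\ref{space}, with $I=[0,1]$. The map $\pi$ is a perfect surjection, and it is open by Corollary~\ref{open}. If $(y,x)\in X$, then $(y,rx)\in X$ for all $r\in[0,1]$, so the fibers are connected.

Item (i) is Corollary~\ref{noremote}, and items (ii) and (iii) are Proposition~\ref{chain}. Item (iv) holds because $X\subseteq Y\times I^E$.

Let $Y$ be paracompact. Then $Y\times I^E$ is paracompact, so its closed subspace $X$ is normal. Suppose that an open set $O_A\supseteq A$ is given for each $A\in\nwd(X)$. For $e\in E$ choose a continuous function $\varphi_e:X\to[0,1]$ which vanishes on $N_e$ and equals $1$ outside $O_{N_e}$. If $t$ is a triangle given by Proposition~\ref{three}, then the three sets $O_{N_e}$, $e\in E(t)$, cover $X$. This proves (v).
\end{proof}

\section{Openly generated spaces and the proof of Theorem~\ref{compact}}\label{3}

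A compact space is \emph{openly generated} if it is the limit of an inverse system of compact metrizable spaces with the following properties:
\begin{itemize}
\item every countable chain in the directed index set has a supremum;
\item the system is continuous at these suprema;
\item all limit projections are open surjections.
\end{itemize}
These spaces were studied by Shchepin~\cite{Sh}, and are also known as $\kappa$-metrizable compacta.

In this section $Y=\N$ and $I=\{0\}\cup\{1/n:n\in\N\}$, so we are in case (b) of Section~\ref{2}. We choose the coinitial set $F$ of size $\mathfrak d$ so that $g\circ\tau\in F$ whenever $g\in F$ and $\tau$ is a transposition of $\N$. This is possible because there are only countably many finite products of transpositions.

For $S\subseteq P$ let $K_S\subseteq I^{E(S)}$ be the compact space of all $1$-admissible functions on $E(S)$. Put $K=K_P$.

\begin{lemma}\label{fibers}
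The space $X$ is homeomorphic to $\N\times K$.
\end{lemma}

\begin{proof}
The space $X$ is the topological sum of the fibers of $\pi$, and the fiber over $1$ is a copy of $K$. Fix $n>1$ and let $\tau$ transpose $1$ and $n$. Define involutions $\tau_i$ of $P_i$ by
$$\tau_0(a)=a\circ\tau,\qquad \tau_1(b)=\tau_0\circ b\circ\tau_0,\qquad \tau_2(c)=\tau_0\circ c\circ(\tau_0\times\tau_1).$$
Together they form an involution $\hat\tau$ of $P$, which permutes the edges and the triangles. We have
$$\tau_1(b)(\tau_0(a))=b(a)\circ\tau\quad\text{and}\quad\tau_2(c)(\tau_0(a),\tau_1(b))=c(a,b)\circ\tau.$$
Hence $w_{\hat\tau(t)}=w_t\circ\tau$ for every triangle $t$. It follows that $x\in I^E$ is $1$-admissible if and only if the function $e\mapsto x(\hat\tau(e))$ is $n$-admissible. So the fibers over $1$ and $n$ are homeomorphic.
\end{proof}

\begin{lemma}\label{projection}
For each $S\subseteq P$, the restriction map $p_S:K\to K_S$ is an open surjection.
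\end{lemma}

\begin{proof}
Extension by zeros shows that $p_S$ is onto. The sets
$$O=\{x\in K:x|_{E(Q)}\in O'\},$$
where $Q\subseteq P$ is finite and $O'$ is open in $K_Q$, form a base of $K$. Fix such a set $O$.

For $r>0$ the set $I\cap[0,r]$ is open in $I$. Since $Q$ contains finitely many triangles, $K_Q$ is open in $I^{E(Q)}$. Hence $O'$ is open in $I^{E(Q)}$, and its projection $O''$ to $I^{E(Q\cap S)}$ is open. It suffices to show that
$$p_S(O)=\{z\in K_S:z|_{E(Q\cap S)}\in O''\}.$$
The inclusion from left to right is clear. Conversely, let $z\in K_S$ agree with some $\sigma\in O'$ on $E(Q\cap S)$. The sets $S$ and $Q$ form a $\Delta$-system with root $Q\cap S$. By Lemma~\ref{amalgam}, $z$ and $\sigma$ have a common extension $x\in K$. Then $x\in O$ and $p_S(x)=z$.
\end{proof}

We can now prove the second main result.

\thmcompact*

\begin{proof}
The space $K$ is closed in $I^E$. So it is compact and zero-dimensional, and $w(K)\leq|E|=2^{2^{\mathfrak d}}$.

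Admissibility is checked on one triangle at a time. Therefore $K$ is the inverse limit of the compact metrizable spaces $K_S$, where $S$ runs over the countable subsets of $P$. For the same reason, $K_{\bigcup_nS_n}$ is the inverse limit of the spaces $K_{S_n}$ whenever $S_1\subseteq S_2\subseteq\cdots$. By Lemma~\ref{projection}, $K$ is openly generated.

By Lemma~\ref{fibers}, we may identify $\N\times K$ with $X$. Item (i) now follows from Corollary~\ref{noremote}. Item (ii) follows from Proposition~\ref{chain}, since every regular uncountable cardinal is a caliber of $\N$.
\end{proof}

The space $K$ is closed under coordinatewise minima. Thus $\N\times K$ is a locally compact $\sigma$-compact commutative topological semigroup. We do not know whether there is a non-pseudocompact ccc topological \emph{group} with no remote points.

\section{Remote filters and the proof of Theorem~\ref{CH}}\label{4}

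Here we use common bounds in the same direction as in~\cite{B}, namely to keep a filter remote. The argument is a relative version of the $\omega_1$-step diagonalization behind Theorem~\ref{classical}.

Fix a complete ccc Boolean algebra $B$ and pairwise disjoint nonzero elements $u_n\in B$, $n\in\N$. Put $v_m=\bigvee_{n\geq m}u_n$. In this section a \emph{subalgebra} means a complete subalgebra of $B$ which contains all $u_n$.

For a subalgebra $C$ and $s\in B$ let $\pr_C(s)$ be the least element of $C$ above $s$. The map $\pr_C$ preserves joins, and $\pr_C(s\wedge c)=\pr_C(s)\wedge c$ for $c\in C$. In particular, for $c\in C$ we have $s\wedge c\neq0$ if and only if $\pr_C(s)\wedge c\neq0$.

\begin{definition}
Let $A$ be a maximal antichain of a subalgebra $C$. An element $b\in C$ is \emph{$A$-bounded} if $b\leq v_1$ and each $b\wedge u_n$ lies below the join of a finite subset of $A$. A proper filter on $C$ is \emph{remote} if it contains every $v_m$, and contains an $A$-bounded element for every maximal antichain $A$ of $C$.
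\end{definition}

\begin{lemma}\label{step}
Let $C\subseteq D$ be subalgebras, $\F$ a remote filter on $C$, and $A$ a maximal antichain of $D$. If $s\in D$ and $\pr_C(s)\in\F$, then there is an $A$-bounded element $b\in D$ such that $\pr_C(s\wedge b)\in\F$.
\end{lemma}

\begin{proof}
Call a nonzero $c\in C$ \emph{good} if either $c\wedge\pr_C(s)=0$, or $c\leq\pr_C(s\wedge a_c)$ for some $a_c\in A$. Since $\pr_C(s)=\bigvee_{a\in A}\pr_C(s\wedge a)$, good elements are dense in $C$. Choose a maximal antichain $A'$ of $C$ consisting of good elements, and an $A'$-bounded element $r\in\F$.

For each $n$ fix a finite set $A'_n\subseteq A'$ with $r\wedge u_n\leq\bigvee A'_n$. Put
$$A_n=\{a_c:c\in A'_n,\ c\wedge\pr_C(s)\neq0\}\quad\text{and}\quad b=\bigvee_{n\in\N}\Big(u_n\wedge\bigvee A_n\Big).$$
Then $b$ is $A$-bounded, and for each $n$ we have
$$\pr_C(s\wedge b)\geq u_n\wedge\bigvee_{a\in A_n}\pr_C(s\wedge a)\geq u_n\wedge r\wedge\pr_C(s).$$
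As $r\leq v_1$, it follows that $\pr_C(s\wedge b)\geq r\wedge\pr_C(s)\in\F$.
\end{proof}

\begin{lemma}\label{extend}
Assume CH. Let $C_1\subseteq C_2\subseteq\cdots\subseteq D$ be subalgebras with $|D|\leq\aleph_1$. Let $\F_1\subseteq\F_2\subseteq\cdots$, where $\F_j$ is a remote filter on $C_j$. Then some remote filter on $D$ contains all $\F_j$.
\end{lemma}

\begin{proof}
By CH and the ccc, the maximal antichains of $D$ can be listed as $A_\alpha$, $\alpha<\omega_1$. We recursively choose $A_\alpha$-bounded elements $b_\alpha\in D$ so that
\begin{equation}\label{inv}
\pr_{C_j}(s)\in\F_j\quad\text{for all }j\in\N\text{ and all finite meets $s$ of the chosen elements.}
\end{equation}
This holds for the empty meet $s=1$.

At stage $\alpha$, list as $(s_i,j_i)$, $i\in\N$, all pairs consisting of a finite meet of elements $b_\gamma$, $\gamma<\alpha$, and a member of $\N$. By Lemma~\ref{step}, for each $i$ there is an $A_\alpha$-bounded element $b^i\in D$ with $\pr_{C_{j_i}}(s_i\wedge b^i)\in\F_{j_i}$. Put $b_\alpha=\bigvee_{i}(b^i\wedge v_i)$. This element is $A_\alpha$-bounded, because $b_\alpha\wedge u_n=\bigvee_{i\leq n}(b^i\wedge u_n)$. Moreover,
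$$\pr_{C_{j_i}}(s_i\wedge b_\alpha)\geq\pr_{C_{j_i}}(s_i\wedge b^i)\wedge v_i\in\F_{j_i}.$$
So \eqref{inv} is preserved.

By \eqref{inv}, each finite meet of the elements $b_\alpha$ is compatible with each member of $\bigcup_j\F_j$. Hence $\bigcup_j\F_j\cup\{b_\alpha:\alpha<\omega_1\}$ generates a proper filter on $D$. This filter is remote.
\end{proof}

\begin{proposition}\label{filter}
Assume CH. If $|B|\leq\aleph_2$, then there is a remote filter on $B$.
\end{proposition}

\begin{proof}
By the ccc, a Boolean subalgebra of $B$ closed under countable joins is complete. So, by CH, every set of size at most $\aleph_1$ generates a subalgebra of size at most $\aleph_1$. Write $B=\{d_\xi:\xi<\omega_2\}$, and let $B_\xi$ be the subalgebra generated by $\{d_\eta:\eta<\xi\}$. If $\xi$ has cofinality $\omega_1$, then $B_\xi=\bigcup_{\eta<\xi}B_\eta$, since this union is closed under countable joins.

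We construct an increasing chain of remote filters $\F_\xi$ on $B_\xi$. The elements $u_n$ are atoms of $B_0$, so $v_1$ is $A$-bounded for every maximal antichain $A$ of $B_0$. Thus the elements $v_m$ generate a remote filter $\F_0$ on $B_0$. At successor stages and at limit stages of countable cofinality we apply Lemma~\ref{extend}. If $\xi$ has cofinality $\omega_1$, we put $\F_\xi=\bigcup_{\eta<\xi}\F_\eta$. This filter is remote, because each maximal antichain of $B_\xi$ is countable and therefore lies in some $B_\eta$ with $\eta<\xi$. For the same reason, $\bigcup_{\xi<\omega_2}\F_\xi$ is a remote filter on $B$.
\end{proof}

Two subsets of a space are \emph{completely separated} if some continuous function into $[0,1]$ equals $0$ on one of them and $1$ on the other. Such sets have disjoint closures in the Stone--\v{C}ech compactification. If $N$ is nowhere dense, then every nonempty open set contains a nonempty open set completely separated from $N$.

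\thmCH*

\begin{proof}
Let $Z$ be such a space, and let $B$ be its algebra of regular open sets. Then $|B|\leq\aleph_2^{\aleph_0}=\aleph_2$.

Choose a continuous function $h:Z\to\mathbb R$ and values $r_n\in h(Z)$ with $r_{n+1}>r_n+3$ for all $n$. Let $u_n$ be the interior of the closure of $\{|h-r_n|<1/2\}$. Let $\psi_n:Z\to[0,1]$ be a continuous function which equals $1$ on $u_n$ and vanishes outside $\{|h-r_n|<1\}$. The supports of the functions $\psi_n$ form a discrete family.

Proposition~\ref{filter} gives a remote filter $\F$ on $B$. Pick $p\in\bigcap_{b\in\F}\cl_{\beta Z}(b)$. Since $h\geq r_m-1/2$ on $v_m\in\F$ for each $m$, we have $p\notin Z$.

Let $N\subseteq Z$ be nowhere dense. There is a maximal antichain $A$ of $B$ whose members are completely separated from $N$. Take an $A$-bounded $b\in\F$. Each set $b\cap u_n$ lies in the closure of a finite union of members of $A$. So there is a continuous function $\chi_n:Z\to[0,1]$ which vanishes on $N$ and equals $1$ on $b\cap u_n$. The continuous function $\sum_n\chi_n\psi_n$ vanishes on $N$ and equals $1$ on $\bigcup_n(b\cap u_n)$, which is dense in $b$. Thus $b$ and $N$ are completely separated, and $p\notin\cl_{\beta Z}(N)$.
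\end{proof}

\section{Large discrete factors and the proof of Theorem~\ref{large}}\label{5}

The proof follows Kunen's method~\cite{K72} of spending one member of an independent family at each step of a recursion. The family we need is due to Engelking and Kar\l owicz~\cite{EK}; we recall its construction.

Fix infinite cardinals $\mu,\kappa$ with $\kappa^\mu=\kappa$, and a nonempty set $\B$ of size at most $\mu$. Let $\Xi$ be the power set of $\kappa$. A \emph{condition} is a partial function $\sigma$ from $\Xi$ to $\B$ with $|\dom\sigma|\leq\mu$.

\begin{lemma}[Engelking--Kar\l owicz]\label{independent}
There are functions $\phi_\xi:\kappa\to\B$, $\xi\in\Xi$, such that for every condition $\sigma$ the set
$$[\sigma]=\{\alpha<\kappa:\phi_\xi(\alpha)=\sigma(\xi)\text{ for all }\xi\in\dom\sigma\}$$
is nonempty.
\end{lemma}

\begin{proof}
Consider the pairs $(L,g)$, where $L\subseteq\kappa$, $|L|\leq\mu$, and $g$ is a function from a family of at most $\mu$ subsets of $L$ to $\B$. There are $\kappa$ such pairs, so we may identify them with the elements of $\kappa$. Put $\phi_\xi(L,g)=g(\xi\cap L)$ if this is defined, and choose the value arbitrarily otherwise. Given $\sigma$, choose $L$ so that the sets $\xi\cap L$, $\xi\in\dom\sigma$, are distinct. Define $g(\xi\cap L)=\sigma(\xi)$. Then $(L,g)\in[\sigma]$.
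\end{proof}

We also use the following form of the $\Delta$-system lemma (see \cite[Theorem~II.1.6]{K80}): among any $(2^\mu)^+$ sets of size at most $\mu$, some $(2^\mu)^+$ form a $\Delta$-system.

\thmlarge*

\begin{proof}
If $X$ has an isolated point $x$, then $\kappa\times\{x\}$ is a clopen discrete set which misses every nowhere dense set. Any free ultrafilter on it is a remote point. So assume that $X$ has no isolated points.

Let $\B$ be a $\pi$-base of $X$ of size at most $\mu$, and take the functions $\phi_\xi$ from Lemma~\ref{independent}. There are at most $(2^\mu)^\kappa=2^\kappa$ sequences $(\mathcal D_\alpha)_{\alpha<\kappa}$ in which every $\mathcal D_\alpha\subseteq\B$ is a $\pi$-base of $X$. List them as $(\mathcal D^\eta_\alpha)_{\alpha<\kappa}$, $\eta<2^\kappa$.

We shall choose distinct indices $\xi_\eta\in\Xi$, $\eta<2^\kappa$. For a finite set $s\subseteq2^\kappa$ put $\Xi_s=\{\xi_\eta:\eta\in s\}$ and
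\begin{align*}
W_s(\alpha)&=X\cap\bigcap_{\eta\in s}\phi_{\xi_\eta}(\alpha),\\
Z_s&=\{\alpha<\kappa:W_s(\alpha)\neq\emptyset\text{ and }\phi_{\xi_\eta}(\alpha)\in\mathcal D^\eta_\alpha\text{ for all }\eta\in s\}.
\end{align*}
The indices will satisfy the following requirement for all finite $s$:
\begin{equation}\label{meets}
Z_s\cap[\sigma]\neq\emptyset\quad\text{for every condition $\sigma$ with }\dom\sigma\cap\Xi_s=\emptyset.
\end{equation}
For $s=\emptyset$ this is Lemma~\ref{independent}.

Suppose that the indices have been chosen below $\eta$, and fix a finite set $s\subseteq\eta$. Call $\xi\in\Xi\setminus\Xi_s$ \emph{bad for $s$} if there is a condition $\sigma_\xi$, with domain disjoint from $\Xi_s\cup\{\xi\}$, such that no $\alpha\in Z_s\cap[\sigma_\xi]$ satisfies both $\phi_\xi(\alpha)\in\mathcal D^\eta_\alpha$ and $\phi_\xi(\alpha)\subseteq W_s(\alpha)$.

We claim that at most $2^\mu$ indices are bad for $s$. Otherwise there is a set $H$ of $(2^\mu)^+$ bad indices for which the sets $\dom\sigma_\xi\cup\{\xi\}$ form a $\Delta$-system with some root $R$. Shrinking $H$, we may assume that $H\cap R=\emptyset$. Since there are at most $2^\mu$ functions $R\to\B$, we may also assume that the conditions $\sigma_\xi$, $\xi\in H$, agree on $R$. Pick distinct indices $\xi(U)\in H$ for $U\in\B$. Then
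$$\sigma=\bigcup_{U\in\B}\big(\sigma_{\xi(U)}\cup\{(\xi(U),U)\}\big)$$
is a condition whose domain misses $\Xi_s$. By \eqref{meets}, there is $\alpha\in Z_s\cap[\sigma]$. As $W_s(\alpha)$ is nonempty and open, it contains some $U\in\mathcal D^\eta_\alpha$. But $\alpha\in Z_s\cap[\sigma_{\xi(U)}]$ and $\phi_{\xi(U)}(\alpha)=U$. This contradicts the choice of $\sigma_{\xi(U)}$ and proves the claim.

Since $2^\mu\leq\kappa$, at most $(|\eta|+\aleph_0)\cdot2^\mu<2^\kappa$ indices have been used or are bad for some finite $s\subseteq\eta$. Let $\xi_\eta$ be any other index. The fact that $\xi_\eta$ is not bad for $s$ gives \eqref{meets} for $s\cup\{\eta\}$. This completes the recursion.

For $\eta<2^\kappa$ put
$$G_\eta=\bigcup\big\{\{\alpha\}\times\phi_{\xi_\eta}(\alpha):\alpha<\kappa\text{ and }\phi_{\xi_\eta}(\alpha)\in\mathcal D^\eta_\alpha\big\}.$$
All sets $Z_s$ are nonempty, so the sets $G_\eta$ have the finite intersection property. Let $p$ be a common point of their closures in $\beta(\kappa\times X)$.

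Let $N\subseteq\kappa\times X$ be nowhere dense. For each $\alpha$, the members of $\B$ which are completely separated from $\{x\in X:(\alpha,x)\in N\}$ form a $\pi$-base of $X$. This sequence of $\pi$-bases occurs in our list with some index $\eta$. Combining separating functions on the clopen sets $\{\alpha\}\times X$, we see that $G_\eta$ and $N$ are completely separated. Hence $p$ is not in the closure of $N$. Finally, the singletons of $\kappa\times X$ are nowhere dense, so $p\notin\kappa\times X$. Thus $p$ is a remote point.
\end{proof}

\end{document}
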